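\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ray}{\mathsf{R}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}

\title{Random planar maps seen from infinity:\\
from the scaling limit to the exact confluence of geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textsc{Abstract:}
In the uniform infinite planar quadrangulation, the difference $d(x,w)-d(y,w)$ does not depend on $w$ outside a finite set. This theorem of Curien, M\'enard and Miermont rests on the Schaeffer bijection. We show that no bijection is needed. The property holds in every unimodular map of the plane with regular volume growth and small faces whose scaling limits are surfaces with a unique geodesic ray from the base point. We combine this with the recent convergence of spanning-tree-weighted maps to Liouville quantum gravity. It follows that the infinite spanning-tree-weighted map has a unique horofunction and no bi-infinite geodesic, and that all its geodesic rays pass through a common sequence of vertices of positive upper density. For the critical FK maps with $0<q<4$, we reduce the same statements to a coupling between finite and infinite maps.

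\section{Introduction}

Geodesics in the uniform infinite planar quadrangulation (UIPQ) behave very differently from straight lines. Curien, M\'enard and Miermont \cite{CMM} proved that $d(x,w)-d(y,w)$ takes the same value for all but finitely many vertices $w$, and that the geodesic rays from the root have infinitely many vertices in common. Dieuleveut \cite{Die} then described the UIPQ seen from a far point of the leftmost ray. The uniform infinite triangulation was treated by Curien and M\'enard \cite{CM}. All these works use an encoding of the map in which distances can be read exactly.

No such encoding is known for maps weighted by a model of statistical mechanics, such as a spanning tree or a critical Fortuin--Kasteleyn (FK) configuration. Their geometry is described at large scale by the Liouville quantum gravity (LQG) metric \cite{GMmetric}, and the convergence of the finite maps to LQG spheres was recently proved in \cite{OAI}. In the continuum, geodesics are confluent: see Le Gall \cite{LGgeo} for the Brownian sphere and \cite{GMconf,GPS} for LQG. Continuum versions of the problem of \cite{Die} are studied in \cite{BBG,Mou}. However, a scaling limit determines distances of order $r$ only up to $o(r)$. It cannot distinguish two geodesics which merge from two geodesics which run side by side, and it gives no direct information on a bounded quantity like $d(x,w)-d(y,w)$.

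Our aim is to show that this exact information can nevertheless be recovered, for a general reason. If $d(x,w)-d(y,w)$ does not stabilize for two neighbours $x,y$, then the set of edges where it changes value, which we call a bisector, is infinite. By planarity, a bisector cannot pass through three typical points at macroscopic distance from each other. Used at most scales, this shows that a bisector contains very few typical edges. On the other hand, the relation ``$e$ belongs to a bisector of $f$'' is symmetric, so mass transport forces the edges of a bisector to be typical too often.

As far as we know, this gives the first exact confluence theorem for the graph distance in a map of an LQG universality class other than the Brownian one. For \emph{directed} distances in spanning-tree-decorated maps, infinite geodesics and their coalescence are studied in \cite{BGW}. The absence of bi-infinite geodesics in first-passage percolation on $\Z^2$ was proved in \cite{OAIfpp}; there the large-scale geometry is that of a norm, and our criterion does not apply. The symmetric relation mentioned above is the Djokovi\'c--Winkler relation of metric graph theory \cite{Djo,Win}. The local modifications of Section~\ref{S:cut} are in the spirit of Kesten's pattern theorem \cite{Kes}.

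We set up the notation in Section~\ref{S:def}, and state our results in Section~\ref{S:results}.

\subsection{Maps, rays and scaling limits}\label{S:def}

\subsubsection{Unimodular maps of the plane}

A \emph{map of the plane} is an infinite connected multigraph with finite degrees, drawn in $\R^2$ so that faces are bounded and compact sets meet finitely many edges. Our maps are rooted at an oriented edge $e_0$. An oriented edge $e$ goes from $e^-$ to $e^+$, and $\Delta(e)$ is the degree of the face on its left. We write $\rho=e_0^-$ for the root vertex, $d$ for the graph distance, and $B(x,r)$ for the set of vertices within distance $r$ of $x$. The \emph{volume} $|A|$ of a set of vertices is the number of oriented edges with origin in $A$.

A random rooted map $M$ is \emph{unimodular} \cite{AL} if it satisfies the mass transport principle
\[
\E\sum_e F(M,e_0,e)=\E\sum_e F(M,e,e_0)
\]
for every nonnegative measurable function $F$ of a map with two distinguished oriented edges. This holds for local limits of finite maps whose laws are invariant under uniform re-rooting.

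\subsubsection{Geodesic rays and horofunctions}

A \emph{ray} is a one-sided infinite geodesic. A \emph{horofunction} of an infinite map is a pointwise limit of functions $d(\cdot,w_n)-d(\rho,w_n)$, where $w_n$ leaves every finite set. The horofunction is unique if and only if, for all vertices $x,y$,
\begin{equation}\label{E:U}
w\mapsto d(x,w)-d(y,w)\quad\text{is constant outside a finite set.}
\end{equation}
Let $\Ray(x)$ be the set of vertices which lie on a ray from $x$.

\begin{lem}\label{L:horo}
Assume that a map has a unique horofunction $h$. Then:
\begin{enumerate}
\item An infinite path is a ray if and only if $h$ decreases by $1$ at each step. In particular, there is no bi-infinite geodesic.
\item For all $x,y$, the sets $\Ray(x)$ and $\Ray(y)$ differ by a finite set.
\item Given two rays $\gamma,\gamma'$, every initial segment of $\gamma'$ extends to a ray which eventually coincides with $\gamma$.
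\end{enumerate}
\end{lem}

\begin{proof}
Taking $w_n$ along a ray shows that $h$ decreases by $1$ at each step of this ray. The converse holds since $h$ is $1$-Lipschitz. Every vertex starts a ray, so $\Ray(x)=\{w: d(x,w)=h(x)-h(w)\}$, and the second point follows from \eqref{E:U}. If $y$ is the end of the initial segment, the second point gives $\gamma(l)\in\Ray(y)$ for $l$ large, which yields the third one.
\end{proof}

Order the oriented edges out of $\rho$ clockwise, starting from $e_0$. At each later vertex of a path, order the outgoing edges clockwise, starting after the incoming edge. The \emph{leftmost ray} is the first ray from $\rho$ in the resulting lexicographic order.

\subsubsection{Assumptions on the large-scale geometry}

Let $\X$ be the Polish space of pointed proper geodesic metric spaces, up to isometry, with the pointed Gromov--Hausdorff topology. We view a map as an element of $\X$ by giving length one to its edges. A \emph{surface} is a topological $2$-manifold without boundary. We use two assumptions on a random infinite map $M$.
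\begin{itemize}
\item[(H1)] There are a function $v:[1,\infty)\to(0,\infty)$ and $\kappa\geq1$ such that $v(2r)\leq 2^\kappa v(r)$ for all $r$, and the variables $\log(|B(\rho,r)|/v(r))$, $r\geq1$, are tight.
\item[(H2)] The spaces $(M,d/r,\rho)$, $r\geq 1$, are tight in $\X$. Every subsequential limit as $r\to\infty$ is almost surely a surface with exactly one ray from its base point.
\end{itemize}
We assume neither uniqueness of the limit nor any rate of convergence.

\subsubsection{Spanning-tree-weighted and FK maps}

For $q>0$, the weight of a finite planar map $\m$ is $t(\m)=\sum_\omega q^{(\ell(\omega)-1)/2}$. The sum is over sets of edges $\omega$, and $\ell(\omega)$ is the number of loops separating the clusters of $\omega$ from the dual clusters. For $q=0$, $t(\m)$ is the number of spanning trees. Let $M_n^q$ be a rooted planar map with $n$ edges, sampled proportionally to $t$.

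By \cite{She,Chen}, $M_n^q$ converges locally to a unimodular map of the plane $M^q$. The degrees of its root vertex and of its root face have exponential tails. Events which do not depend on the root have probability $0$ or $1$, since $M^q$ is encoded by an i.i.d.\ sequence whose shift acts by re-rooting. We call $M^0$ the \emph{infinite spanning-tree-weighted map}.

\subsection{Main results}\label{S:results}

Our main result does not refer to any particular model.

\begin{thm}\label{T:main}
Let $M$ be a unimodular random map of the plane which satisfies \textup{(H1)} and \textup{(H2)}, and such that $\Delta(e_0)$ has finite moments of all orders. Then almost surely $M$ has a unique horofunction. In particular, it has no bi-infinite geodesic.
\end{thm}

The square lattice satisfies all the assumptions except the uniqueness of the ray in (H2), and it has infinitely many horofunctions. For finite maps, the theorem means that all distance functions have the same gradient on almost all edges.

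\begin{cor}\label{C:finite}
Let $M_n$ be random maps with $n$ edges, invariant under uniform re-rooting, which converge locally to a map as in Theorem~\ref{T:main}. Then, in probability,
\[
\max_{a,b}\ \frac1n\,\#\{\text{edges along which $d(a,\cdot)-d(b,\cdot)$ changes}\}\xrightarrow[n\to\infty]{}0,
\]
where the maximum is over all pairs of vertices of $M_n$.
\end{cor}

We apply Theorem~\ref{T:main} to spanning-tree-weighted maps. This application relies on the scaling limit of the preprint \cite{OAI}, recalled in Theorem~\ref{T:OAI}; the proof of Theorem~\ref{T:main} does not.

\begin{thm}\label{T:tree}
The map $M^0$ satisfies the assumptions of Theorem~\ref{T:main}, and has the following properties.
\begin{enumerate}
\item Almost surely, it has a unique horofunction and no bi-infinite geodesic.
\item Almost surely, there are distinct vertices $p_1,p_2,\ldots$ such that every ray from $\rho$ visits all of them, and every ray visits all but finitely many of them. The upper density of $\{d(\rho,p_i):i\geq1\}$ is a deterministic positive number.
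\item The maps obtained by re-rooting $M^0$ at the $k$-th edge of the leftmost ray, $k\geq1$, are tight for the local topology. In every subsequential limit, the root edge lies on a bi-infinite geodesic.
\end{enumerate}
\end{thm}

For $0<q<4$, one further input is needed. Let $b_n$ be the scale of distances in $M_n^q$ given by Theorem~\ref{T:OAI}. We consider the following property of a sequence of finite maps $M_n$ and an infinite map $M$.
\begin{itemize}
\item[(C)] For every $\epsilon>0$, there is $\delta>0$ such that, for $n$ large, $M_n$ and $M$ can be coupled so that their balls of radius $\delta b_n$ around the root are equal with probability at least $1-\epsilon$.
\end{itemize}

\begin{thm}\label{T:FK}
Let $0<q<4$. If \textup{(C)} holds for $M_n^q$ and $M^q$, then all the conclusions of Theorem~\ref{T:tree} hold for $M^q$.
\end{thm}

We prove (C) only for $q=0$, so Theorem~\ref{T:FK} is conditional. We also do not prove that the subsequential limit in the third point is unique, which would be the full analog of \cite{Die}.

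The rest of the article is divided as follows. Section~\ref{S:bisectors} contains the planarity argument, and Section~\ref{S:unique} the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:finite}. In Section~\ref{S:check}, we check (H1) and (H2) for our models. In Section~\ref{S:cut}, we construct the common vertices of the rays and complete the proofs of Theorems~\ref{T:tree} and~\ref{T:FK}.

\section{Bisectors}\label{S:bisectors}

\subsection{Definition and first properties}

Let $f$ be an oriented edge from $a$ to $b$ in a connected graph, and let
\[
\varphi_f(w)=d(a,w)-d(b,w)\in\{-1,0,1\}.
\]
By the triangle inequality, $\varphi_f$ does not increase along a geodesic towards $a$, and does not decrease along a geodesic towards $b$.

Assume that $a\neq b$, and let $s\in\{-1/2,1/2\}$. The edges between $\{\varphi_f<s\}$ and $\{\varphi_f>s\}$ form a \emph{bisector} of $f$, and these two sets are its \emph{sides}. The first side contains all geodesics from its vertices to $a$, and the second one contains all geodesics from its vertices to $b$. In particular, both sides are connected.

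We write $e\,\Theta\,f$ if $e$ belongs to one of the two bisectors of $f$, that is, if $\varphi_f(e^-)\neq\varphi_f(e^+)$. This relation is symmetric, because
\[
\varphi_f(e^-)-\varphi_f(e^+)=\varphi_e(f^-)-\varphi_e(f^+).
\]
We say that $e$ is \emph{undecided} if $\varphi_e$ is not constant outside a finite set. If no edge is undecided, summing along a path gives \eqref{E:U}.

\begin{lem}\label{L:long}
Let $e$ be an undecided edge in a map of the plane. There are distinct oriented edges $f_0,f_1,\ldots$ such that $f_0=e$ and, for all $i$, $f_i\,\Theta\,e$ and $d(f_i^-,f_{i+1}^-)\leq\Delta(f_i)$.
\end{lem}

\begin{proof}
One of the bisectors of $e$ has two infinite sides. Consider its edges as a subgraph of the dual map. This subgraph contains $e$, and all its degrees are even. It has no cycle: a cycle would enclose a finite nonempty set of vertices, and hence a whole side, since the sides are connected. So it contains an infinite simple path, which starts by crossing $e$ from right to left. Orient the successive edges $f_i$ so that they are all crossed from right to left. Then $f_i^-$ and $f_{i+1}^-$ both lie on the face to the left of $f_i$.
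\end{proof}

\subsection{The three-point property}

Let $r,\delta,L>0$. We say that a set $U\subset\X$ has property $\mathrm T(r,\delta,L)$ if the following holds. In any connected planar graph $G$ with finite degrees, and for any bisector of any edge $f$, there are no three endpoints $x_1,x_2,x_3$ of edges of this bisector such that, for all $i\neq j$,
\[
(G,d/r,x_i)\in U,\qquad \delta r\leq d(x_i,x_j)\leq 4r,\qquad d(x_i,f^-)\geq Lr.
\]
This property gets weaker as $L$ increases. The goal of this section is the following statement.

\begin{prop}\label{P:three}
Assume \textup{(H2)}, and let $\epsilon,\delta>0$. There is $L\geq1$ such that, for every $r\geq L$, some open set $U_r\subset\X$ has property $\mathrm T(r,\delta,L)$ and satisfies $\P((M,d/r,\rho)\in U_r)\geq1-\epsilon$.
\end{prop}

We say that $(X,z)\in\X$ is \emph{admissible} if $X$ is a surface, there is exactly one ray from $z$, and $z$ is not an interior point of any geodesic.

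\begin{lem}\label{L:adm}
Under \textup{(H2)}, every subsequential limit is almost surely admissible.
\end{lem}

\begin{proof}
The set $\mathcal L$ of laws of subsequential limits is compact, and stable under multiplication of distances by a constant. Let $F_s\subset\X$ be the closed set of spaces whose base point is the midpoint of a geodesic of length $2s$. Suppose that $\nu(F_s)=p>0$ for some $\nu\in\mathcal L$ and $s>0$. Multiply distances by $K$, and let $\nu'\in\mathcal L$ be a limit point as $K\to\infty$. Then $\nu'(F_t)\geq p$ for all $t$. Thus, with $\nu'$-probability at least $p$, the base point lies on a bi-infinite geodesic, and starts two rays. This contradicts (H2).
\end{proof}

\begin{lem}\label{L:tripod}
Let $z_1,z_2,z_3$ be distinct points of a space $X$ such that each $(X,z_i)$ is admissible. Let $\Gamma_i$ be the ray from $z_i$, and $F=\Gamma_1\cup\Gamma_2\cup\Gamma_3$. There are a point $c\in X\setminus F$ and paths $P_i$ from $c$ to $z_i$ which meet $F$ only at their final points.
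\end{lem}

\begin{proof}
We first show that two of these rays coincide after any common point. Let $\beta(z)=\lim_{t\to\infty}(D(z,\Gamma_j(t))-t)$, where $D$ is the metric of $X$. The geodesics from $z_i$ to $\Gamma_j(t)$ converge, along a subsequence, to a ray on which $\beta$ decreases at unit speed. This ray is $\Gamma_i$. Given $w\in\Gamma_i\cap\Gamma_j$, follow $\Gamma_i$ up to $w$, and then follow $\Gamma_j$. The $1$-Lipschitz function $\beta$ decreases at unit speed on this path, which is therefore a ray, and is equal to $\Gamma_i$.

Thus $F$ is closed, and its one-point compactification is a finite tree. Duality on the surface $X$ \cite[Chapter VIII, \S7]{Dold} gives
\[
H_1(X,X\setminus F;\Z/2)\cong \check H^1_c(F;\Z/2)=0.
\]
By the exact sequence of the pair $(X,X\setminus F)$, the set $X\setminus F$ is path-connected.

By admissibility, $z_i\notin\Gamma_j$ for $j\neq i$. So in a chart around $z_i$, the set $F$ coincides near $z_i$ with an arc. By the Schoenflies theorem, $z_i$ is the end of a path which otherwise avoids $F$. It remains to join these three paths to a point $c$ within $X\setminus F$.
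\end{proof}

\begin{lem}\label{L:K33}
Let $\mathcal K\subset\X$ be a compact set of admissible spaces, and let $\delta>0$. There are $L\geq1$ and an open set $U\supset\mathcal K$ which has property $\mathrm T(r,\delta,L)$ for all $r\geq L$.
\end{lem}

\begin{proof}
Suppose not. Then for every $n$, there are $r_n\geq n$, a planar graph $G_n$, an edge $f_n$ from $a_n$ to $a'_n$, a bisector of $f_n$ and vertices $x_{i,n}$ which contradict $\mathrm T(r_n,\delta,n)$ for the $1/n$-neighbourhood of $\mathcal K$. We divide the distances of $G_n$ by $r_n$. Along a subsequence, $G_n$ converges to a space $X$, and the $x_{i,n}$ converge to distinct points $z_i$ with $(X,z_i)\in\mathcal K$. We realize this convergence in a common metric space, and use the notation of Lemma~\ref{L:tripod}. We will find a $K_{3,3}$ minor in $G_n$.

Take an edge of the bisector incident to $x_{i,n}$. Let $\alpha_{i,n}$ be a geodesic to $a_n$ from its endpoint on the side of $a_n$, and let $\alpha'_{i,n}$ be a geodesic to $a'_n$ from its other endpoint. The paths $\alpha_{i,n}$ lie in one side and the paths $\alpha'_{j,n}$ in the other, so they are disjoint. Their lengths tend to infinity. Since $\Gamma_i$ is the only ray from $z_i$, both $\alpha_{i,n}$ and $\alpha'_{i,n}$ converge locally uniformly to $\Gamma_i$.

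Choose $s>0$ such that, for each $i$, the ball of radius $3s$ around $z_i$ avoids $c$, and avoids $\Gamma_j\cup P_j$ for $j\neq i$. Let $N_i$ be the ball of radius $s$ around $x_{i,n}$ in $G_n$. For $n$ large, these three connected sets are disjoint, and $\alpha_{i,n}$ and $\alpha'_{i,n}$ start in $N_i$ and avoid the two others.

Let $A$ be the union over $i$ of the part of $\alpha_{i,n}$ after its last visit to $N_i$. This set is connected through $a_n$. It is disjoint from the $N_i$, and adjacent to each of them. Define $A'$ in the same way from the $\alpha'_{i,n}$.

Now stop $P_i$ when it reaches distance $s/2$ from $z_i$. This gives a compact subset of $X\setminus F$. Approximate the three stopped paths by paths of $G_n$ which start from a common vertex. For $n$ large, the $i$-th path avoids $A\cup A'$, avoids $N_j$ for $j\neq i$, and ends in $N_i$. Stop it just before it enters $N_i$, and let $O$ be the union of the three resulting paths.

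The sets $A,A',O,N_1,N_2,N_3$ are connected and disjoint, and each of the first three is adjacent to each of the last three. This contradicts the planarity of $G_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:three}]
Otherwise, there are $r_n\geq n$ for which no suitable set exists with $L=n$. We may assume that $(M,d/r_n,\rho)$ converges to a law $\nu$. By Lemma~\ref{L:adm} and inner regularity, there is a compact set $\mathcal K$ of admissible spaces with $\nu(\mathcal K)>1-\epsilon$. For $n$ large, the open set $U$ of Lemma~\ref{L:K33} has property $\mathrm T(r_n,\delta,n)$, and contains $(M,d/r_n,\rho)$ with probability greater than $1-\epsilon$. This is a contradiction.
\end{proof}

\section{Uniqueness of the horofunction}\label{S:unique}

\subsection{Counting the regular edges of a bisector}

We work under the assumptions of Theorem~\ref{T:main}. The constants are chosen in the following order.
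\begin{itemize}
\item Fix $0<\epsilon\leq1/(8\kappa)$.
\item By (H1), choose $A\geq1$ such that, for all $r\geq1$, each of the events $|B(\rho,2r)|>Av(r)$ and $|B(\rho,r)|<v(r)/A$ has probability at most $\epsilon^2$.
\item Let $\lambda$ be a power of $2$ with $4A^2\leq\lambda^{1/8}$, and set $r_j=\lambda^j$.
\item Let $L$ and $U_r$ be given by Proposition~\ref{P:three}, applied with $\epsilon^2$ and $\delta=1/\lambda$.
\item By (H1), choose $A'$ such that $\P(|B(\rho,6Lr)|>A'v(r))\leq\epsilon$ for all $r\geq1$.
\end{itemize}
A vertex $x$ is \emph{$j$-good} if $r_{j+1}\geq L$ and
\[
(M,d/r_{j+1},x)\in U_{r_{j+1}},\qquad |B(x,2r_j)|\leq Av(r_j),\qquad |B(x,r_{j+1})|\geq v(r_{j+1})/A.
\]
For $J\geq1$, set $R=Lr_J$. The vertex $x$ is \emph{$J$-regular} if $|B(x,6R)|\leq A'v(r_J)$ and $x$ is $j$-good for all but at most $\epsilon J$ of the indices $0\leq j<J$.

For $j$ large, $\rho$ is $j$-good with probability at least $1-3\epsilon^2$. Markov's inequality gives, for $J$ large,
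\begin{equation}\label{E:regular}
\P(\rho\text{ is not $J$-regular})\leq5\epsilon.
\end{equation}

\begin{lem}\label{L:count}
For every oriented edge $f$, there are at most $2A'v(1)R^{1/4}$ oriented edges $e$ such that $e\,\Theta\,f$, the vertex $e^-$ is $J$-regular, and $R\leq d(e^-,f^-)\leq2R$.
\end{lem}

\begin{proof}
Fix one of the two bisectors of $f$, and a set $I\subset\{0,\ldots,J-1\}$ with $\#I\geq(1-\epsilon)J$. Let $E$ be the set of $J$-regular endpoints $x$ of edges of this bisector which satisfy $R\leq d(x,f^-)\leq2R$ and are $j$-good for all $j\in I$. Set
\[
W_j=\Big|\bigcup_{x\in E}B(x,r_j)\Big|.
\]
We have $|E|\leq W_0\leq\cdots\leq W_J$. Moreover $W_J\leq A'v(r_J)$, since the last union is contained in $B(x,6R)$ for any $x\in E$. We claim that
\begin{equation}\label{E:step}
W_j\leq 2A^2\,\frac{v(r_j)}{v(r_{j+1})}\,W_{j+1}\qquad\text{for all }j\in I.
\end{equation}

Let $Z$ be a maximal subset of $E$ with mutual distances greater than $2r_{j+1}$. The balls $B(z,r_{j+1})$, $z\in Z$, are disjoint, so $W_{j+1}\geq\#Z\cdot v(r_{j+1})/A$. The balls $B(z,2r_{j+1})$ cover $E$. By property $\mathrm T(r_{j+1},1/\lambda,L)$, the set $E\cap B(z,2r_{j+1})$ does not contain three points at mutual distances at least $r_j$. Its $r_j$-neighbourhood is therefore covered by two balls of radius $2r_j$ centred in $E$. Hence $W_j\leq2\,\#Z\cdot Av(r_j)$, and \eqref{E:step} follows.

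Using \eqref{E:step} for $j\in I$ and monotonicity for $j\notin I$, we get
\begin{align*}
|E|&\leq A'v(r_J)\prod_{j\in I}\frac{2A^2v(r_j)}{v(r_{j+1})}\\
&\leq A'v(1)(2A^2)^J\prod_{j\notin I}\frac{v(r_{j+1})}{v(r_j)}
\leq A'v(1)\big(2A^2\lambda^{\kappa\epsilon}\big)^J.
\end{align*}
There are two bisectors and at most $2^J$ sets $I$. Since $4A^2\lambda^{\kappa\epsilon}\leq\lambda^{1/4}$ and $\lambda^J\leq R$, the lemma follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:finite}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first rule out large faces. Let $\mathcal B_J$ be the event that $\rho$ is $J$-regular and that some oriented edge $f$ with origin in $B(\rho,2R)$ has $\Delta(f)>\sqrt R$. Send a unit mass from $e$ to $f$ whenever $e^-$ is $J$-regular, $d(e^-,f^-)\leq2R$ and $\Delta(f)>\sqrt R$. The origins of the edges which send mass to a given $f$ are within distance $4R$ of each other, so $f$ receives at most $A'v(r_J)$. Therefore
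\[
\P(\mathcal B_J)\leq A'v(r_J)\,\P\big(\Delta(e_0)>\sqrt R\big)\xrightarrow[J\to\infty]{}0,
\]
because $v(r_J)\leq v(1)R^\kappa$ and $\Delta(e_0)$ has moments of all orders.

Let $\mathcal A_J$ be the event that $e_0$ is undecided, $\rho$ is $J$-regular and $\mathcal B_J$ does not occur. On $\mathcal A_J$, consider the edges $f_i$ of Lemma~\ref{L:long}. The distances $d(\rho,f_i^-)$ start from $0$ and tend to infinity. As long as they are at most $2R$, they change by at most $\sqrt R$ at each step. So at least $\sqrt R-1$ of them belong to $[R,2R]$.

Now send a unit mass from $e$ to $f$ whenever $e\,\Theta\,f$, the vertex $e^-$ is $J$-regular and $R\leq d(e^-,f^-)\leq2R$. By the symmetry of $\Theta$, the root edge sends at least $\sqrt R-1$ on $\mathcal A_J$. By Lemma~\ref{L:count}, it always receives at most $2A'v(1)R^{1/4}$. Hence
\[
\P(\mathcal A_J)\leq\frac{2A'v(1)R^{1/4}}{\sqrt R-1}\xrightarrow[J\to\infty]{}0.
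\]
With \eqref{E:regular}, this shows that $e_0$ is undecided with probability at most $5\epsilon$. Since $\epsilon$ is arbitrarily small, this probability is zero. By unimodularity, almost surely no edge is undecided, which gives \eqref{E:U}. The last assertion follows from Lemma~\ref{L:horo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:finite}]
For an integer $R\geq2$, say that $e$ is $R$-decided if $\varphi_e$ is constant on the sphere of radius $R$ around $e^-$. In that case, $\varphi_e$ has the same value at every $w$ outside this sphere. Indeed, geodesics from $w$ to $e^-$ and to $e^+$ both meet the sphere, and $\varphi_e$ is monotone along them, in opposite directions.

Being $R$-decided is a local property. By Theorem~\ref{T:main}, the expected proportion of edges of $M_n$ which are not $R$-decided tends to $0$ as $n\to\infty$ and then $R\to\infty$. If $d(a,\cdot)-d(b,\cdot)$ changes along $e$, then $\varphi_e(a)\neq\varphi_e(b)$. So either $e$ is not $R$-decided, or $e^-\in B(a,R)\cup B(b,R)$.

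It remains to see that $\max_a|B(a,R)|/n\to0$ in probability for fixed $R$. If this maximum exceeds $\epsilon$, then a uniform root satisfies $|B(\rho,2R)|\geq\epsilon n$ with conditional probability at least $\epsilon/2$. By local convergence, the probability of this inequality tends to $0$.
\end{proof}

\section{The scaling assumptions for decorated maps}\label{S:check}

\subsection{From finite maps to infinite maps}

Scaling limits are usually proved for finite maps. The next result transfers them to the local limit. Let $\mu_n=|\cdot|/2n$ be the normalized volume on a map with $n$ edges.

\begin{prop}\label{P:transfer}
Let $M_n$ be random maps with $n$ edges, invariant under uniform re-rooting, let $M$ be an infinite random map, and let $b_n\to\infty$. Assume \textup{(C)} and the following conditions.
\begin{enumerate}
\item The spaces $(M_n,d/b_n,\mu_n)$ converge in law, for the Gromov--Hausdorff--Prokhorov topology, to a compact surface $(S,D,\mu)$, where $\mu$ has full support and no atom.
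\item If $o$ is sampled from $\mu$, then almost surely, for every $s>0$, there is $s'>0$ such that all geodesics of length $s$ from $o$ coincide up to time $s'$.
\end{enumerate}
Then $M$ satisfies \textup{(H1)} and \textup{(H2)}.
\end{prop}

\begin{proof}
The convergence holds jointly with that of $\rho$ to $o$. Given $\epsilon$, choose $\delta\leq1$ such that the balls of radius $3\delta b_n$ can be coupled as in (C). When the coupling succeeds, volumes and mutual distances agree in $B(\rho,\delta b_n)$. Let $V(r)=|B(\rho,r)|$ in $M$. For $n$ large, the first condition gives two estimates.
\begin{itemize}
\item[(a)] For each $s\leq\delta$, there is $c>0$ such that $\P(cn\leq V(sb_n)\leq2n)\geq1-2\epsilon$.
\item[(b)] For each $c>0$, there is $s>0$ such that $\P(V(sb_n)\leq cn)\geq1-2\epsilon$.
\end{itemize}

First take $\epsilon=1/10$, so that any two of these events intersect. The ratio $b_{n+1}/b_n$ is bounded. Otherwise, for any $s>0$, we would have $\delta b_n\leq sb_{n+1}$ infinitely often, and (a) for $n$ would contradict (b) for $n+1$. Next, fix $K\geq1$. If $n,n'$ are large and $b_{n'}\leq Kb_n$, then $V(\delta b_{n'}/K)\leq V(\delta b_n)$, so (a) shows that $n'/n$ is bounded in terms of $K$.

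Set $v(r)=\min\{n:b_n\geq r\}$. The first observation gives $r\leq b_{v(r)}\leq Cr$ for a constant $C$. The second one then shows that $v(2r)/v(r)$ is bounded. Now let $\epsilon$ be arbitrary, and take $n=v(r/\delta)$. We have $\delta b_n/C\leq r\leq\delta b_n$, and $n/v(r)$ is bounded above and below in terms of $\delta$. Thus (a) implies (H1).

We turn to (H2). Let $r_k\to\infty$, fix $\epsilon$ and $L\geq1$, and set $n_k=v(Lr_k/\delta)$. Then $s_k=b_{n_k}/r_k$ belongs to $[L/\delta,CL/\delta]$. With probability at least $1-\epsilon$, the balls of radius $L$ in $(M,d/r_k)$ and in $(M_{n_k},s_kd/b_{n_k})$ are isometric. Since $\epsilon$ and $L$ are arbitrary, this gives tightness.

Let $X$ be a limit of $(M,d/r_k,\rho)$. We may assume that $s_k\to s$. Then $X$ can be coupled with $(S,sD,o)$ so that their open balls of radius $L$ are isometric with probability at least $1-\epsilon$. Hence $X$ is almost surely a surface.

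Finally, fix $t>0$. A geodesic of length $L/2$ in $(S,sD)$ has $D$-length at least $\delta/(2C)$, while $t/s\leq t\delta/L$. Since $\delta$ does not depend on $L$, the second condition shows that, for $L$ large, all these geodesics from $o$ coincide up to time $t$ with probability at least $1-\epsilon$. So all the rays from the base point of $X$ coincide up to time $t$ with probability at least $1-2\epsilon$. As $X$ is proper and unbounded, there is almost surely exactly one ray.
\end{proof}

For uniform quadrangulations, the assumptions of this proposition are known \cite{LG,Mie,LGgeo,CLG}. We thus obtain a new proof of \eqref{E:U} for the UIPQ.

\subsection{The coupling for spanning-tree-weighted maps}

We recall Mullin's encoding \cite{Mul}. Given $M_n^0$, choose a uniform spanning tree. The tour of this tree lists the oriented edges of the map as $e(0)=e_0,\ldots,e(2n-1)$. If $e(i)$ is in the tree, then $e(i+1)$ follows the reversal of $e(i)$ around its origin. Otherwise, $e(i+1)$ follows $e(i)$ itself. We write $x(i)=e(i)^-$, with indices taken modulo $2n$.

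Associate with $e(i)$ the step $(\pm1,0)$ if it is in the tree and $(0,\pm1)$ otherwise, with sign $+$ when the edge is met for the first time. This gives a uniform walk of length $2n$ in $\Z_+^2$ from $0$ to $0$. The two orientations of an edge correspond to steps which are matched as parentheses. The same rules, applied to a two-sided simple random walk, produce $M^0$ \cite{She,Chen}.

We use the following result of \cite{OAI}. The first part is Theorem~1.1 there. The second part is the form in which its spanning-tree case is proved; see Section~1.3 of that paper.

\begin{thm}[\cite{OAI}]\label{T:OAI}
Let $0\leq q<4$, and let $\gamma_q\in[\sqrt2,2)$ satisfy $q=2+2\cos(\pi\gamma_q^2/2)$. There are $b_n\to\infty$ such that $(M_n^q,d/b_n,\mu_n)$ converges in law, for the Gromov--Hausdorff--Prokhorov topology, to the unit-area $\gamma_q$-LQG sphere $(S,D,\mu)$.

For $q=0$, the functions $(s,t)\mapsto d(x(\lfloor2ns\rfloor),x(\lfloor2nt\rfloor))/b_n$ converge in law, uniformly on $[0,1]^2$, to $D(\eta(s),\eta(t))$. Here $\eta$ is the space-filling $\mathrm{SLE}_8$ loop on $S$, parametrized by area.
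\end{thm}

The LQG sphere is a topological sphere, and $\mu$ has full support and no atom. The second condition of Proposition~\ref{P:transfer} is the confluence theorem of Gwynne and Miller \cite[Theorem~1.3 and Remark~1.5]{GMconf}, applied at a $\mu$-typical point as in \cite[Remark~1.2]{GPS}. It is a local statement, so it holds on the sphere by absolute continuity. We also use that, for almost every $t$, the point $\eta(t)$ is visited only at time $t$ \cite{DMS,MS}. Only (C) remains to be checked.

\begin{lem}\label{L:coupling}
Property \textup{(C)} holds for $q=0$.
\end{lem}

\begin{proof}
Shifting the tour by a fixed number of steps preserves the law of the decorated map. We may therefore root $M_n^0$ at $e(n)$. Let $\beta\in(0,1)$, and let $m$ be the smallest even integer larger than $\beta n$. We compare the $2m$ steps between times $n-m$ and $n+m$ with those of a simple random walk.

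Let $p_t(z)$ be the probability that a simple random walk from $0$ stays in $\Z_+^2$ and is at $z$ at time $t$. For $z_1+z_2\equiv t \pmod 2$, the reflection principle gives \cite{GKS}
\[
p_t(z)=4^{-t}\,\frac{(z_1+1)(z_2+1)}{(t+1)(t+2)}
\binom{t+2}{(t-z_1-z_2)/2}\binom{t+2}{(t+z_1-z_2+2)/2}.
\]
Hence $p_t(z)\sim c\,t^{-3}z_1z_2e^{-\|z\|^2/t}$, uniformly for $z/\sqrt t$ in a compact subset of the open quadrant. We also have $p_t(z)\leq Ct^{-3}(z_1+1)(z_2+1)e^{-c'\|z\|^2/t}$ for all $z$. So the sum $p_{2n}(0)=\sum_zp_n(z)^2$ is carried, up to an arbitrarily small proportion, by the points with $z/\sqrt n$ in such a compact set.

At a path $w$ of $2m$ steps from $0$ to $y$, the density of the central steps with respect to independent steps is
\[
\frac1{p_{2n}(0)}\sum_z p_{n-m}(z)\,p_{n-m}(z+y)\,\ind{z+w\subset\Z_+^2}.
\]
Compare this sum term by term with $\sum_zp_n(z)^2$. For $\beta$ small and $n$ large, the density is at least $1-\epsilon$ at every path which stays within distance $\beta^{1/4}\sqrt n$ of $0$. For independent steps, these paths have probability at least $1-\epsilon$. We fix such a $\beta$. The two sequences of $2m$ steps can then be coupled to agree with probability at least $1-2\epsilon$.

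Let $\mathcal E_n$ be the event that $|i-n|<\beta n$ for every $i\in\{0,\ldots,2n-1\}$ with $d(x(i),x(n))\leq\delta b_n+1$. Its probability does not change if we replace $n$ by a uniform index, and measure differences of indices cyclically. For a uniform time $t$, the point $\eta(t)$ is almost surely at positive distance from the image of the times at cyclic distance at least $\beta/4$ from $t$. By Theorem~\ref{T:OAI}, we have $\P(\mathcal E_n)\geq1-\epsilon$ for $\delta$ small and $n$ large.

On $\mathcal E_n$, consider an oriented edge with origin in $B(x(n),\delta b_n)$. This edge, its reversal and its successor around its origin all have indices in the central window. These relations are determined by the steps in the window. Any walk with the same central steps therefore encodes the same ball of radius $\delta b_n$. This proves (C), with $3\epsilon$ instead of $\epsilon$.
\end{proof}

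By Proposition~\ref{P:transfer}, the map $M^0$ satisfies (H1) and (H2), and so does $M^q$ for $0<q<4$ under (C). Theorem~\ref{T:main} now gives the first point of Theorem~\ref{T:tree} in both cases.

\section{Common vertices of the geodesic rays}\label{S:cut}

Uniqueness of the horofunction does not prevent two rays from running side by side forever. To exclude this, we contract one edge of the leftmost ray, which forces all rays through the resulting vertex. In this section, we fix $q\geq0$, write $M=M^q$, and assume only that $M$ almost surely has a unique horofunction. We denote its leftmost ray by $\gamma$.

\subsection{Contracting edges and splitting vertices}

A \emph{marked map} is a pair $(\m,e)$, where $\m$ is a rooted map and $e$ is an oriented edge which is not a loop, and is not the root edge in either orientation. Contracting $e$ gives a rooted map $\m/e$. We say that $(\m,e)$ is a \emph{splitting} of $\m/e$. A vertex of degree $k$ can be split in at most $(k+1)^2$ ways. We define two $\sigma$-finite measures on marked maps by
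\[
\nu(\mathcal A)=\E\,\#\{e:(M,e)\in\mathcal A\},\qquad
\nu'(\mathcal A)=\E\,\#\{(\m,e)\in\mathcal A:\m/e=M\}.
\]

\begin{lem}\label{L:surgery}
There are constants $c>0$ and $\Lambda\geq1$ such that
\[
\frac{c}{\deg(e^-)}\,\nu\leq\nu'\leq\Lambda\,\nu.
\]
\end{lem}

\begin{proof}
For a finite map, $t(\m/e)/t(\m)$ is the probability that $e$ belongs to the FK configuration, or to the uniform spanning tree if $q=0$. For $q>0$, this probability is bounded below, because changing the state of $e$ changes $\ell$ by one. For $q=0$, it is at least $1/\deg(e^-)$ by Wilson's algorithm. In all cases,
\begin{equation}\label{E:ratio}
c/\deg(e^-)\leq t(\m/e)/t(\m)\leq1.
\end{equation}

Let $Z_n$ be the total weight of the rooted maps with $n$ edges. Adding a pendant edge shows that $Z_{n+1}\geq Z_n$, and $Z_n$ grows at most exponentially. So $Z_{n+1}/Z_n$ converges along a subsequence to some $\Lambda\in[1,\infty)$.

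Define $\nu_n$ and $\nu'_n$ as above, with $M_n^q$ instead of $M$. A marked map $(\m,e)$ with $n+1$ edges has mass $t(\m)/Z_{n+1}$ under $\nu_{n+1}$, and mass $t(\m/e)/Z_n$ under $\nu'_n$. Now consider a set $\mathcal A$ defined by prescribing a ball around the root which contains $e$ and all the adjacent edges. For such a set, the two counts in the definitions of $\nu$ and $\nu'$ are bounded local functions. By \eqref{E:ratio} and local convergence, the inequalities of the lemma hold on these sets. They extend to all Borel sets.
\end{proof}

In particular, $\nu$ and $\nu'$ have the same null sets. So for almost every $(\m,e)$, with respect to either measure, both $\m$ and $\m/e$ have a unique horofunction.

\subsection{The map around the leftmost ray}

\begin{lem}\label{L:degrees}
There is a constant $C$ such that $\E\,|B(\gamma(k),j)|\leq C^{j+1}$ for all integers $j,k\geq0$.
\end{lem}

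\begin{proof}
Fix $k$. Let $\Pi_j$ be the set of self-avoiding paths with $j$ edges which start from $\gamma(k)$. For $\pi\in\Pi_j$, let $\deg\pi$ be the degree of its last vertex. It is enough to show that, whenever $\E\,\#\Pi_j<\infty$,
\begin{equation}\label{E:induction}
\E\sum_{\pi\in\Pi_j}\deg\pi\leq C_0\,\E\,\#\Pi_j,
\end{equation}
with $C_0$ independent of $j$ and $k$. Indeed, the sum on the left bounds both $\#\Pi_{j+1}$ and the volume of the sphere of radius $j$, and $\#\Pi_0=1$.

Let $\pi\in\Pi_j$ end at $x$. Among the half-edges at $x$, we protect those of $\gamma$, that of $\pi$, and the origin of the root edge if $x=\rho$. Between one and three half-edges are protected. The others form at most three intervals in the cyclic order, so they contain at least $(\deg\pi-3)_+^2/6$ nonempty subintervals. Choose one of these, move it to a new vertex, and put in its place an edge $e$ from $x$ to this new vertex. We get a splitting $(\m,e)$ of $M$. The degree of $x$ has not increased, and $\pi$ and $\gamma$ are still paths in $\m$.

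We claim that $\gamma$ is almost surely the leftmost ray of $\m$. It is a ray, since splitting does not decrease distances. Suppose that a ray $\gamma'$ of $\m$ precedes it. By Lemma~\ref{L:horo}, applied to $\m$, we may assume that $\gamma'(l)=\gamma(l)$ for all large $l$. Since $\gamma(l)$ is at distance $l$ from $\rho$ in $M$, the path $\gamma'$ does not use $e$, and it is also a ray of $M$. Contraction preserves the cyclic order of the half-edges at the vertex where $\gamma'$ leaves $\gamma$. So $\gamma'$ precedes $\gamma$ in $M$, which is impossible.

For $K\geq1$, let $H(\m,e)$ be $\ind{\deg(e^-)\leq K}$ times the number of paths of $\Pi_j$ which end at $e^-$, where $\Pi_j$ is defined in $\m$. The above construction and Lemma~\ref{L:surgery} give
\[
\E\sum_{\pi\in\Pi_j}\ind{\deg\pi\leq K}\frac{(\deg\pi-3)_+^2}{6}
\leq\int H\,d\nu'\leq\Lambda\int H\,d\nu\leq\Lambda Y_K,
\]
where $Y_K=\E\sum_{\pi\in\Pi_j}\ind{\deg\pi\leq K}\deg\pi$ is finite. Choose $C_1$ such that $u\leq(u-3)_+^2/(12\Lambda)+C_1$ for all $u\geq0$. We obtain $Y_K\leq Y_K/2+C_1\E\,\#\Pi_j$. Letting $K\to\infty$ proves \eqref{E:induction}.
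\end{proof}

\subsection{Proofs of Theorems~\ref{T:tree} and~\ref{T:FK}}

We say that $k$ is a \emph{cut time} if all the rays from $\rho$ are at the same vertex at time $k$.

\begin{lem}\label{L:cut}
We have $\inf_{k\geq1}\P(k\text{ is a cut time})>0$.
\end{lem}

\begin{proof}
Let $\mathcal A_k$ be the set of marked maps $(\m,e)$ such that $e$ is the edge of the leftmost ray $\gamma$ of $\m$ between times $k$ and $k+1$, and both its endpoints have degree at most $K$. By Lemma~\ref{L:degrees}, we can fix $K$ so that $\nu(\mathcal A_k)\geq1/2$ for all $k\geq1$. Lemma~\ref{L:surgery} then gives $\nu'(\mathcal A_k)\geq c/(2K)$.

Let $(\m,e)\in\mathcal A_k$ be such that $\m/e$ has a unique horofunction, and let $p$ be the contracted vertex. Contraction decreases distances by at most one. So the image of $\gamma$ is a ray of $\m/e$, which visits $p$ at time $k$, and visits $\gamma(l)$ at time $l-1$ for $l>k$.

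Let $\gamma'$ be any ray from $\rho$ in $\m/e$. By Lemma~\ref{L:horo}, its first $k$ steps extend to a geodesic from $\rho$ to $\gamma(l)$, for some large $l$. This geodesic has length $l-1$. It must visit $p$, since otherwise it would be a path of $\m$, where the distance from $\rho$ to $\gamma(l)$ is $l$. As $p$ is at distance $k$ from $\rho$, we get $\gamma'(k)=p$.

Thus $k$ is a cut time of $\m/e$. The vertex $p$ is determined by $\m/e$ and $k$, and it has degree at most $2K$. Therefore
\[
\frac{c}{2K}\leq\nu'(\mathcal A_k)\leq(2K+1)^2\,\P(k\text{ is a cut time}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:tree} and~\ref{T:FK}]
The assumptions of Theorem~\ref{T:main} and the first point were established in Section~\ref{S:check}, so the results of the present section apply.

Let $h$ be the horofunction, with $h(\rho)=0$. The integer $k$ is a cut time if and only if $\Ray(\rho)$ has exactly one vertex on the level $\{h=-k\}$. By Lemma~\ref{L:horo}, changing the root only shifts the set of cut times and modifies finitely many of its elements. Its upper density therefore does not depend on the root, and is almost surely constant. By Lemma~\ref{L:cut} and Fatou's lemma, this constant is positive.

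Let $p_1,p_2,\ldots$ be the positions of the rays from $\rho$ at the cut times. A ray from any vertex $x$ visits each level of $h$ below $h(x)$, and stays in $\Ray(x)$. This set differs from $\Ray(\rho)$ by finitely many vertices, so the ray visits all but finitely many of the $p_i$. This proves the second point.

Finally, Lemma~\ref{L:degrees} bounds the expected volume of each ball around $\gamma(k)$, uniformly in $k$. This gives tightness for the local topology. For $k>l$, the $k$-th edge of $\gamma$ is the middle edge of a geodesic of length $2l+1$. This is a local property, so in any subsequential limit it holds for the root edge and for all $l$. By compactness, the root edge lies on a bi-infinite geodesic.
\end{proof}

\end{document}
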